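# The graded Lie algebra of Einstein–Yang–Mills–Higgs theory in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiterer and Trubowitz wrote the vacuum Einstein equations on $\mathbb R^4$ as the equation $[x,x]=0$ in a graded Lie algebra with symmetric hyperbolic gauges. We construct such an algebra for the Einstein–Yang–Mills–Higgs equations in every dimension $n\ge3$ and on arbitrary manifolds. The compact gauge group, the polynomial potential and the cosmological constant are arbitrary. Form fields may be added, which covers the bosonic sector of eleven-dimensional supergravity. The algebra is strict, local, of finite rank and background independent. About every globally hyperbolic solution, it contracts onto a gauge-independent complex on a Cauchy surface.

## 1. Introduction

### 1.1 Known results

Reiterer and Trubowitz [1] construct, on manifolds diffeomorphic to $\mathbb R^4$, a graded Lie algebra (gLa) $\mathcal E$ whose Maurer–Cartan equation $[x,x]=0$ is the vacuum Einstein equation. Using filtered Clifford modules, they find symmetric hyperbolic gauges in all degrees. These give a contraction of $(\mathcal E,[x,\cdot])$ when the light cones of $x$ lie inside those of a global Minkowski chart. They state the nonlinear hyperbolicity properties informally, and remark without proof that some constructions extend to other dimensions and manifolds.

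The strongest extensions I know are all four-dimensional. Nützi, Reiterer and Trubowitz [2] add one massless scalar field. Nützi constructs differential graded Lie algebras with such gauges for vacuum perturbations of Minkowski space [3] and of anti-de Sitter space [4].

There are also related quadratic formulations.

- On a fixed spacetime, Maurer–Cartan formulations are known for Yang–Mills fields [5] and for supergravity form fields [6].
- Vacuum gravity has a cubic action in general dimension [7].
- The bar–cobar construction makes the equations of any gauge theory quadratic, but uses infinitely many multilocal fields [8].

### 1.2 The equations

Let $n\ge3$. Let $W=\mathbb R^n$ carry the form $\eta=\langle\cdot,\cdot\rangle$ of signature $(-,+,\dots,+)$, with open future cone $W_+$. Put $\Lambda=\bigwedge W$, and let $i_w$ be the adjoint of $w\wedge$. For a form $Z$, possibly with values in a Euclidean space, its stress tensor is
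$$T(Z)(w,w')=\langle i_wZ,i_{w'}Z\rangle-\tfrac12\langle w,w'\rangle\langle Z,Z\rangle .$$
On a spacetime, write $\operatorname{div}=i_a\nabla^a$. Fix the following data.

**Gauge and Higgs data.** These are a compact Lie group $G$, an invariant inner product on its Lie algebra $\mathfrak k$, a Euclidean representation $V$, and an invariant polynomial $U:V\to\mathbb R$. Define $v\diamond v'\in\mathfrak k$ by $\langle v\diamond v',X\rangle=\langle Xv,v'\rangle$.

**A flux system, possibly empty.** This is a finite-dimensional gLa $\mathfrak f$ with basis $a_i,b_i$ of degrees $1-q_i$ and $1-n+q_i$, where $1\le q_i\le n-1$. For $q_i$-forms $Z_i$, put $\mathcal Z=\sum_i (Z_ia_i+(*Z_i)b_i)$, as in [6]. The equation $d\mathcal Z+\frac12[\mathcal Z,\mathcal Z]=0$ then reads
$$dZ_i+\alpha_i=0,\qquad \operatorname{div}Z_i+\gamma_i=0,$$
with $\alpha_i,\gamma_i$ quadratic in the $Z_j$. We require the algebraic identity that expresses conservation of the total stress tensor:
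$$\sum_i\big(\langle\gamma_i,i_wZ_i\rangle-\langle i_w\alpha_i,Z_i\rangle\big)=0\qquad(w\in W).\tag{1}$$

Free form fields, with $\mathfrak f$ abelian, satisfy (1). So does
$$dZ=0,\qquad d{*Z}=\tfrac\kappa2\,Z\wedge Z\qquad(q\text{ even},\ n=3q-1).$$
Here $[a,a]=-\kappa b$ and $b$ is central. Identity (1) holds because $i_wZ\wedge Z\wedge Z=\frac13i_w(Z^3)=0$. The case $n=11$, $q=4$ is bosonic eleven-dimensional supergravity, written in terms of the field strength.

A *solution* is a time-oriented Lorentzian $n$-manifold $(M,g)$ with a principal $G$-bundle $P$, a connection $A$, a section $\phi$ of $P\times_GV$, and forms $Z_i$, such that
$$\begin{gathered}
\operatorname{Ein}(g)+U(\phi)g=T(F_A)+T(\nabla\phi)+\textstyle\sum_iT(Z_i),\\
\operatorname{div}F_A=\phi\diamond\nabla\phi,\qquad
\operatorname{div}\nabla\phi=\operatorname{grad}U(\phi),\qquad
d\mathcal Z+\tfrac12[\mathcal Z,\mathcal Z]=0 .
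\end{gathered}\tag{2}$$
The cosmological constant is $U(0)$.

Let $O$ be the orthochronous Lorentz group. If fluxes are present, let $O$ instead be its identity component, and take spacetimes to be oriented. Put $H=\mathbb R_+\times O\times G$, with $\mathbb R_+$ acting on $W$ by scaling.

### 1.3 The result

Following [1], a **gauge** on a graded $\Lambda$-module $X$ is a graded subspace $X_\circ$, together with bilinear forms $B:X_\circ^k\times X^{k+1}\to\mathbb R$, such that:

- **(G1)** $B(y,wz)$ is symmetric in $y,z\in X^k_\circ$ for $w\in W$, and positive definite for $w\in W_+$;
- **(G2)** $B(X^k_\circ,X^{k+1}_\circ)=0$;
- **(G3)** $X=X_\circ\oplus wX_\circ$ for $w\in W_+$.

It follows that $B$ identifies $X^{k+1}/X_\circ^{k+1}$ with the dual of $X_\circ^k$. On bundles, we require these conditions smoothly and fibrewise. Gauge subspaces and quotients of spaces of sections are understood fibrewise.

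**Theorem.** *To each principal $H$-bundle $Q$ over an $n$-manifold $M$, one can functorially associate a gLa $\mathcal G$. It is the space of sections of a finite-rank bundle of graded modules over $\bigwedge W_Q$, where $W_Q=Q\times_HW$. Its bracket is a first-order bidifferential operator.*

*Each $x\in\mathcal G^1$ has a frame $e_x:T^*M\to W_Q$, satisfying*
$$[x,fy]=e_x(df)\,y+f[x,y]\qquad(f\in C^\infty(M)),\tag{3}$$
*and a component $u$ in an oriented line bundle. Call $x$ nondegenerate if $e_x$ is invertible and $u>0$. Then the following hold.*

**(A) Field equations.** *The groupoid of pairs $(Q,x)$, with $x$ nondegenerate and $[x,x]=0$, is equivalent to the groupoid of solutions of (2) and their isomorphisms.*

**(B) Gauges.** *$\mathcal G$ has a global gauge $(\mathcal G_\circ,B)$ in all degrees.*

**(C) Contraction.** *Let $[x,x]=0$ and $d_x=[x,\cdot]$. Suppose $e_x$ maps the future timelike covectors of some globally hyperbolic metric $\hat g$ into $W_+$. Let $\Sigma$ be a smooth spacelike Cauchy surface of $\hat g$, and let $\nu$ be the image under $e_x$ of its future conormal. Put*
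$$\mathcal C_\Sigma=\mathcal G|_\Sigma\,/\,\nu\,\mathcal G|_\Sigma .$$
*Then $d_x$ descends along the restriction map $\mathrm{res}:\mathcal G\to\mathcal C_\Sigma$. There are a chain map $\mathrm{ext}:\mathcal C_\Sigma\to\mathcal G$ and a map $h$ of degree $-1$ with*
$$\mathrm{res}\circ\mathrm{ext}=1,\qquad 1-\mathrm{ext}\circ\mathrm{res}=d_xh+hd_x,$$
$$h^2=0,\qquad h\circ\mathrm{ext}=0,\qquad\mathrm{res}\circ h=0 .$$
*The image of $\mathrm{ext}$ is the kernel of the symmetric hyperbolic operator $d_x:\mathcal G_\circ\to\mathcal G/\mathcal G_\circ$.*

**(D) Nonlinear Cauchy problem.** *Let $\Sigma=\{t=0\}$ and $\bar x\in\mathcal G^1$, possibly degenerate. Suppose that along $\Sigma$, $\nu=e_{\bar x}(dt)$ is future timelike and the constraint $[\bar x,\bar x]\in\nu\,\mathcal G^1$ holds. Then there is a unique germ $x$ along $\Sigma$ with*
$$[x,x]=0,\qquad x-\bar x\in\mathcal G^1_\circ,\qquad x|_\Sigma=\bar x|_\Sigma .$$
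*Every Maurer–Cartan germ with the same restriction to $\Sigma$ is carried to $x$ by a germ of an automorphism of $Q$ that is the identity over $\Sigma$.*

**What is new.** To my knowledge, the theorem is new for every $n>4$, even in vacuum. For $n=4$, it is new for Maxwell fields, Yang–Mills fields, charged scalars and nonconstant potentials. Part (C) covers every globally hyperbolic solution, by taking $\hat g=g$. The hypothesis in [1] implies ours with $\hat g$ Minkowskian. Local existence for the Einstein–Yang–Mills–Higgs equations is classical; the point of (D) is that it holds within this formulation.

The base algebra $\mathcal L$ of §4 and the passage from Clifford modules to gauges in Lemma 3 come from [1]. There are three further ingredients.

1. A Clifford deformation of the Einstein module that works in every dimension (Lemma 2).
2. Stress tensors treated as $\Lambda$-bilinear cocycles, so that the new Jacobi identities occur only in degree three (§3).
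3. A truncated de Rham complex on $V$, which makes a potential of any degree quadratic while keeping the Jacobi identity exact (§3.2).

## 2. Linear algebra

A *module* means a finite-dimensional graded $\Lambda$-module with a compatible action of $O\times G$. We let $\lambda\in\mathbb R_+$ act in degree $k$ by $\lambda^k$. Thus degree-preserving $O\times G$-equivariant multilinear maps are $H$-equivariant.

With $\mathfrak h=\operatorname{Lie}H$, the space $\Lambda\otimes\mathfrak h$ acts on every module by $(\omega\otimes X)y=\omega(Xy)$. Let $\theta^a$ be an orthonormal basis of $W$ with $\theta^0\in W_+$. Indices are lowered with $\eta$, and $i_a=i_{\theta_a}$.

### 2.1 The Einstein module

Write elements of $\Lambda\otimes\mathfrak{so}(W)$ as skew matrices $\rho^{ab}$ with entries in $\Lambda$. Such an element acts on $\Lambda$ as the derivation
$$\theta^b\mapsto\beta(\rho)^b:=\rho^{ab}\wedge\theta_a .$$
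The map $\beta:\Lambda^k\otimes\mathfrak{so}(W)\to\Lambda^{k+1}\otimes W$ is $\Lambda$-linear. Its kernel $R$ consists of the elements that annihilate $\Lambda$.

For $k=0$, $\beta$ is injective. For $k=1$ it is injective too, since a 3-tensor that is symmetric in its first two indices and skew in its last two vanishes. By dimension it is bijective for $k=1$, and therefore surjective for all $k\ge1$. Hence $R^0=R^1=0$ and
$$\dim\operatorname{im}\beta=n2^n-n-\tfrac12n(n+1).\tag{4}$$
The elements $\rho^{ab}=\frac12R^{ab}{}_{cd}\theta^c\theta^d$ of $R^2$ are the algebraic curvature tensors.

Let $\mathcal T$ be the module with $\mathcal T^2=S^2W$, $\mathcal T^3=W$, and $w\cdot\sigma=\sigma(w,\cdot)$ for $\sigma\in\mathcal T^2$. Put
$$r^b(\rho)=i_a\rho^{ab},\qquad s(\rho)=i_br^b(\rho).$$
On $R^2$, these are the Ricci tensor and the scalar curvature. Define $\varepsilon:R\to\mathcal T$ to be $\operatorname{Ric}-\frac12s\eta$ on $R^2$, to be $-\frac12s$ on $R^3$, and to be zero in higher degrees. Put $I=\ker\varepsilon$.

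**Lemma 1.** *The map $\varepsilon$ is $\Lambda$-linear and surjective. Hence $R/I=\mathcal T$ and*
$$\dim(\Lambda\otimes\mathfrak{so}(W))/I=n2^n.$$

*Proof.* We have $r^b(w\rho)=w_a\rho^{ab}-w\wedge r^b(\rho)$, and so
$$s(w\rho)=-2w_br^b(\rho)+w\,s(\rho).$$
For $\rho\in R^2$, this says $\varepsilon(w\rho)=w\cdot\varepsilon(\rho)$. No other degree needs checking.

The Kulkarni–Nomizu product of $\sigma\in S^2W$ with $\eta$ has Ricci tensor $(n-2)\sigma+(\operatorname{tr}\sigma)\eta$. For $n\ge3$, both this map and trace reversal are invertible. So $\varepsilon$ maps onto $\mathcal T^2$, which generates $\mathcal T$. The dimension follows by adding $\dim\mathcal T$ to (4). ∎

The space $I^2$ consists of the Weyl tensors, and $\dim I=2^{n-1}n(n-3)$. For $n=4$, the ideal of [1] is generated by $I^2$ and has rank $32$, so it equals $I$.

### 2.2 The form modules

For $0\le q\le n$, define a module $X_q$ by
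$$X_q^1=\Lambda^q,\qquad X_q^{1+j}=\Lambda^{q+j}\oplus\Lambda^{q-j}\quad(j\ge1),$$
$$wZ=(w\wedge Z,\,i_wZ),\qquad w(\alpha,\gamma)=(w\wedge\alpha,\,i_w\gamma).$$
We call the summands $\Lambda^{q-j}$, $j\ge1$, the *lower branch*.

For $\omega\in\Lambda^k$, we have $w\wedge*\omega=(-1)^{k-1}{*i_w\omega}$. Use $Z\mapsto(Z,*Z)$ in degree one, and $\pm*$ on the lower branch. This gives a $\Lambda$-linear, $\mathfrak{so}(W)$-equivariant embedding
$$X_q\hookrightarrow\Lambda a\oplus\Lambda b,\qquad |a|=1-q,\quad|b|=1-n+q.\tag{5}$$
It is bijective in degrees $\ge2$. The embedding also shows that $R$ annihilates $X_q$.

### 2.3 Clifford deformations

Let $\mathrm{Cl}$ be the Clifford algebra with $w^2=-\langle w,w\rangle$. Under the standard identification $\mathrm{Cl}=\Lambda$, for $\omega\in\Lambda^k$,
$$w\cdot\omega=w\wedge\omega-i_w\omega,\qquad \omega\cdot w=\omega\wedge w+(-1)^ki_w\omega .$$

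Consider a finite-dimensional, $O\times G$-equivariant, $\mathbb Z/2$-graded $\mathrm{Cl}$-module $S$. A *filtration* of $S$ is a family of invariant subspaces $S_k\subset S^{k\bmod2}$ with
$$S_{k-2}\subset S_k,\qquad WS_k\subset S_{k+1},$$
such that $S_k=0$ for $k\ll0$ and $S_k=S^{k\bmod 2}$ for $k\gg0$. Call a module **Clifford** if it is isomorphic to $\bigoplus_kS_k/S_{k-2}$ for some such $S$. This property is preserved by sums, degree shifts, and tensoring with representations of $G$.

**Lemma 2.** *The modules $\Lambda$, $X_q$ and $(\Lambda\otimes\mathfrak{so}(W))/I$ are Clifford.*

*Proof.* For $X_q$, take $S=\mathrm{Cl}$ and
$$S_{1+j}=\Lambda^{q-j}\oplus\Lambda^{q-j+2}\oplus\dots\oplus\Lambda^{q+j}.$$
The associated graded module is $X_q$, after rescaling $\Lambda^{q-j}$ by $(-1)^j$. The module $\Lambda$ is a shift of $X_0$.

For the last module, consider the equivariant map of left $\mathrm{Cl}$-modules
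$$f:\mathrm{Cl}\otimes\mathfrak{so}(W)\to\mathrm{Cl}\otimes W,\qquad f(\rho)^b=\rho^{ab}\cdot\theta_a .$$
On $\Lambda^k\otimes\mathfrak{so}(W)$, it equals $\beta+(-1)^kr$. Let $I'$ be the graded space of leading terms $\rho_k$ of elements $\rho_k+\rho_{k-2}+\cdots$ of $\ker f$.

We first show $I'\subset I$. The top component of $f(\rho)=0$ gives $\rho_k\in R$. This suffices unless $k=2$ or $k=3$.

- If $k=2$, then $r(\rho_2)+\beta(\rho_0)=0$. The first term is a symmetric 2-tensor and the second is skew. So $\operatorname{Ric}(\rho_2)=0$.
- If $k=3$, then $r^b(\rho_3)=\rho_1^{ab}\wedge\theta_a$ and $r(\rho_1)=0$. Applying $i_b$ gives $s(\rho_3)=-r^a(\rho_1)\theta_a-\rho_1^{ab}\eta_{ab}=0$.

Thus $I'\subset I$. On the other hand, by Lemma 1,
$$\dim I'=\dim\ker f\ \ge\ \dim(\Lambda\otimes\mathfrak{so}(W))-n2^n=\dim I .$$
Hence $I'=I$, and $f$ is onto. Give $S=\mathrm{Cl}\otimes W$ the filtration
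$$S_k=f\big((\Lambda^k\oplus\Lambda^{k-2}\oplus\cdots)\otimes\mathfrak{so}(W)\big)$$
and the corresponding parity. Its associated graded module is $(\Lambda\otimes\mathfrak{so}(W))/I'$. ∎

Let $\tau=\theta^0$, and let $K\subset O\times G$ be its stabilizer, a compact group. The next lemma is an equivariant version of the argument in [1].

**Lemma 3.** *Every Clifford module has a $K$-invariant gauge.*

*Proof.* The unit vectors of $\tau^\perp$ generate an image of the compact group $\mathrm{Pin}(n-1)$ in $\mathrm{GL}(S)$. This image contains $-1$ and is normalized by $K$, by $\tau$ and by the parity operator. The last two are anticommuting involutions that commute with $K$. So all these operators together generate a compact group.

Choose an inner product $(\cdot,\cdot)$ on $S$ invariant under that group. Then $\tau$ is symmetric, and each $w'\in\tau^\perp$ is skew. Hence $b(y,z)=(\tau y,z)$ is symmetric.

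For $w=c\tau+w'$, we have
$$b(y,wz)=(y,(c+\tau w')z).$$
The operator $\tau w'$ is symmetric, with square $\langle w',w'\rangle$. So $b(\cdot,w\,\cdot)$ is symmetric, and is positive definite for $w\in W_+$.

Put $S_k^\circ=\{y\in S_k:b(y,S_{k-1})=0\}$. This is the orthogonal complement of $\tau S_{k-1}$ in $S_k$. Let $w\in W_+$, which acts invertibly on $S$. If $z\in S_{k-1}$ and $wz\in S_k^\circ$, then $b(z,wz)=0$, so $z=0$. Counting dimensions, and then applying the result a second time, gives
$$S_k=S_k^\circ\oplus wS_{k-1}=S_k^\circ\oplus wS_{k-1}^\circ\oplus S_{k-2}.$$

Let $X_\circ^k$ be the isomorphic image of $S^\circ_k$ in $S_k/S_{k-2}$. The last display gives (G3). The form $b$ descends to a form $B$ on $S_k^\circ\times(S_{k+1}/S_{k-1})$, which satisfies (G1). The symmetry of $b$ and the definition of $S^\circ_{k+1}$ give (G2). ∎

## 3. Matter algebras

A **matter algebra** is a module $N$, concentrated in degrees $\ge1$ and annihilated by $R$, together with an equivariant, graded skew, $\Lambda$-bilinear bracket
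$$N\times N\to\mathcal T\oplus(\Lambda\otimes\mathfrak k)\oplus N$$
that satisfies the Jacobi identity for triples in $N$. In iterated brackets, $\mathcal T$ acts on $N$ by zero, and $\Lambda\otimes\mathfrak k$ acts through $G$. Here $\Lambda$-bilinear means $[\omega y,z]=\omega[y,z]$.

We use two elementary observations.

**(O1)** Let $N$ be in degrees $\ge1$. A graded skew $\Lambda$-bilinear map $c$ from $N\times N$ to a module in degrees $2,3$ is given by a symmetric bilinear map on $N^1\times N^1$ and a bilinear map on $N^2\times N^1$. The only condition on them is
$$c(wy',y)=w\,c(y',y)\qquad(y,y'\in N^1).$$

**(O2)** If the Jacobiator on $N$ takes values in degrees $\le3$, then it vanishes as soon as $[[y,y],y]=0$ for all $y\in N^1$. Indeed, only triples of degree-one elements contribute, and on these it is symmetric and trilinear.

For $(\alpha,\gamma)\in X_q^2$ and $Z\in X_q^1$, define $\Delta(\alpha,\gamma;Z)\in\mathcal T^3$ by
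$$\langle\Delta(\alpha,\gamma;Z),w'\rangle=\langle\gamma,i_{w'}Z\rangle-\langle i_{w'}\alpha,Z\rangle .$$
Expanding $i_{w'}(w\wedge Z')$ gives
$$\Delta(w\wedge Z',i_wZ';Z)=w\cdot\big(T(Z+Z')-T(Z)-T(Z')\big).\tag{6}$$
Thus the polarized stress tensor and $\Delta$ satisfy (O1).

For a gLa $\mathfrak a$, we give $\Lambda\otimes\mathfrak a$ the bracket $[\omega a,\omega'a']=(-1)^{|a||\omega'|}\omega\omega'[a,a']$.

### 3.1 Fluxes

By (5), $N_{\rm flux}=\bigoplus_iX_{q_i}$ is a subalgebra of $\Lambda\otimes\mathfrak f$. Let $G$ act trivially on it. For $y=(Z_i)$, we have $\frac12[y,y]=(\alpha_i,\gamma_i)_i$, in the notation of §1.2.

Add to this bracket the $\mathcal T$-valued map defined by
$$\tfrac12c(y,y)=-\sum_iT(Z_i),\qquad c\big((\alpha'_i,\gamma'_i)_i,\,y\big)=-\sum_i\Delta(\alpha'_i,\gamma'_i;Z_i).$$
It is $\Lambda$-bilinear by (6). The new Jacobiator lies in $\mathcal T$, and vanishes by (O2) and (1). So $N_{\rm flux}$ is a matter algebra.

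### 3.2 Yang–Mills–Higgs fields: kinematics

Consider polynomial differential forms on $V$, with de Rham differential $\partial$. For $v\in V$, put $\xi_v=\langle v,\cdot\rangle$ and $\zeta_v=\partial\xi_v$. An element $X\in\mathfrak k$ acts by the derivation $L_X$ with $L_X\xi_v=\xi_{Xv}$. Let $\iota_X$ be the contraction with $\iota_X\zeta_v=\xi_{Xv}$.

These operators represent Cartan's gLa
$$\mathfrak c=\iota(\mathfrak k)\oplus\mathfrak k\oplus\mathbb R\partial,$$
in degrees $-1,0,1$. Its nonzero brackets are the adjoint action of $\mathfrak k$ and $[\partial,\iota_X]=X$. The span of the $\xi_v$ and $\zeta_v$ is a $\mathfrak c$-module in degrees $0,1$. Form the semidirect product
$$\mathfrak a_0=\mathfrak c\ltimes(\xi(V)\oplus\zeta(V)).$$

Let $\Omega$ be the quotient of the polynomial forms by those of weight greater than $\max(1,\deg U)$. Here weight means polynomial degree plus form degree. Then $\Omega$ is a finite-dimensional $\mathfrak a_0$-module, with $\xi_v$ and $\zeta_v$ acting by multiplication.

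Form $\mathfrak a_0\ltimes\Omega[-1]$, in which $k$-forms have degree $k+1$. Let $\mathfrak a$ be the hyperplane on which the coefficient of $\partial$ equals the constant term of the $\Omega$-component. Both quantities vanish on all brackets, so $\mathfrak a$ is a subalgebra.

Inside $\Lambda\otimes\mathfrak a$, put
$$N_0=\Lambda^{\ge2}\iota(\mathfrak k)\ \oplus\ \Lambda^{\ge1}\xi(V)\ \oplus\ (\Lambda\otimes\mathfrak a^{\ge1}).$$
Then $(\Lambda\otimes\mathfrak k)\oplus N_0=\mathfrak k\oplus(\Lambda\otimes\mathfrak a)^{\ge1}$ is a gLa. Define
$$N_{\rm YMH}=(X_2\otimes\mathfrak k)\oplus(X_1\otimes V)\oplus(\Lambda\otimes\mathfrak a^{\ge1}).$$
This module is annihilated by $R$. Its lower branches form a submodule $Y$, with
$$Y^2=(\Lambda^1\otimes\mathfrak k)\oplus V,\qquad Y^3=\mathfrak k .$$

Let $\pi:N_{\rm YMH}\to N_0$ kill $Y$, act on the rest of the first two summands by $F\mapsto-\iota_F$ and $p\mapsto-\xi_p$, and be the identity on the third. It is $\Lambda$-linear. In degrees $\ge2$, we have a decomposition of modules $N_{\rm YMH}^{\ge2}=N_0^{\ge2}\oplus Y$. Therefore
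$$[y,z]_0:=[\pi y,\pi z]$$
is a $\Lambda$-bilinear bracket with values in $(\Lambda\otimes\mathfrak k)\oplus N_{\rm YMH}$.

An element of degree one is $y=(F,p,\phi,\Phi)$, where
$$F\in\Lambda^2\otimes\mathfrak k,\quad p\in\Lambda^1\otimes V,\quad\phi\in V,\quad\Phi\in\Omega^0,\quad u:=\Phi(0),$$
$$\pi y=u\partial-\iota_F-\xi_p-\zeta_\phi+\Phi .$$
An element $z$ of degree two has components $\dot F,\dot p,\dot\phi,\dot\Phi$, each of exterior degree one higher. It also has components $C\in\Omega^1$ and $(J,j)\in Y^2$. With $\dot u=\dot\Phi(0)$, the convention is
$$\pi z=\dot u\partial-\iota_{\dot F}-\xi_{\dot p}-\zeta_{\dot\phi}+\dot\Phi+C .$$
For $z=wy'$, the dotted components are $w$ wedged with those of $y'$, while $C=0$, $J=i_wF'$ and $j=i_wp'$.

Directly from the definitions,
$$\tfrac12[y,y]_0=-uF+u\zeta_p+\xi_{F\phi}-\xi_p\Phi+(u\,\partial\Phi-\zeta_\phi\Phi).$$
So $\frac12[y,y]_0$ is the sum of $-uF\in\Lambda^2\otimes\mathfrak k$ and the element with
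$$\dot F=0,\quad\dot p=-F\phi,\quad\dot\phi=-up,\quad\dot\Phi=-\xi_p\Phi,\quad\dot u=0,\quad C=u\,\partial\Phi-\zeta_\phi\Phi.\tag{7}$$

### 3.3 Yang–Mills–Higgs fields: dynamics

Using the inner product, regard $U$ as a constant-coefficient differential operator on $V$. For $\Phi\in\Omega^0$, let $\mu(\Phi)$ be the value at $0$ of this operator applied to $\Phi$. Define $\mu'(\Phi)\in V$ by $\langle\mu'(\Phi),v\rangle=\mu(\xi_v\Phi)$. Then
$$\mu(L_X\Phi)=0,\qquad\mu(e^{\xi_\phi})=U(\phi),\qquad\mu'(e^{\xi_\phi})=\operatorname{grad}U(\phi).\tag{8}$$
The first identity is the invariance of $U$. The third is the derivative of the second.

We now define a map $c$ with values in $Y\oplus\mathcal T$. In degree $(1,1)$, let $\frac12c(y,y)$ have components
$$J=-\phi\diamond p,\qquad j=-u\,\mu'(\Phi),\qquad-T(F)-T(p)+u\,\mu(\Phi)\eta\in\mathcal T^2.\tag{9}$$
In degree $(2,1)$, let $c(z,y)$ have components $c_Y\in\mathfrak k$ and $c_{\mathcal T}\in W$ given by
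$$\langle c_Y,X\rangle=-\langle X\dot\phi,p\rangle-\langle X\phi,j\rangle+u\,\mu(\iota_XC),\tag{10}$$
$$c_{\mathcal T}=-\Delta(\dot F,J;F)-\Delta(\dot p,j;p)+\dot u\,\mu(\Phi)+u\,\mu(\dot\Phi).\tag{11}$$

**Proposition 4.** *With the bracket $[\cdot,\cdot]_0+c$, the module $N_{\rm YMH}$ is a matter algebra.*

*Proof.* We first check (O1). For $z=wy'$, formula (10) gives
$$c_Y=-\phi'\diamond i_wp-\phi\diamond i_wp'.$$
This is $i_w$ applied to the $J$-component of $c(y',y)$, and $w$ kills the $j$-component. For (11), the condition follows from (6) and $w\cdot\eta=w$.

Modulo $Y\oplus\mathcal T$, iterated brackets are computed in the gLa $(\Lambda\otimes\mathfrak k)\oplus N_0$. So the Jacobiator lies in $Y\oplus\mathcal T$. By (O2), it remains to compute the $Y^3$ and $\mathcal T^3$ components of $[\frac12[y,y],y]$. Here $\frac12[y,y]$ is the sum of an element of $\mathcal T$, which acts by zero, of $-uF\in\Lambda^2\otimes\mathfrak k$, and of the element $z$ given by (7) and (9).

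Write $F=F^l\otimes E_l$ in a basis of $\mathfrak k$. The term $-uF$ contributes nothing to $\mathcal T^3$. To $Y^3$ it contributes $u\langle F^l,F^m\rangle[E_l,E_m]$, which vanishes by antisymmetry.

For $z$, we have $\iota_XC=uL_X\Phi-\xi_{X\phi}\Phi$. Thus (10) becomes
$$u\langle Xp,p\rangle+u\,\mu(\xi_{X\phi}\Phi)+u^2\mu(L_X\Phi)-u\,\mu(\xi_{X\phi}\Phi).$$
This vanishes by (8) and because $X$ is skew.

Finally, pair (11) with $w$. Its nonzero terms come from $J$, $j$, $\dot p$ and $\dot\Phi$, in that order:
$$\langle(i_wF)\phi,p\rangle+u\,\mu(\xi_{i_wp}\Phi)-\langle(i_wF)\phi,p\rangle-u\,\mu(\xi_{i_wp}\Phi)=0 .$$
This proves the Jacobi identity. ∎

Put $N=N_{\rm YMH}\oplus N_{\rm flux}$, with zero brackets between the summands. All mixed double brackets vanish: $\mathcal T$ acts by zero, $G$ acts trivially on the fluxes, and flux brackets have no $\Lambda\otimes\mathfrak k$ component. So $N$ is a matter algebra. It is Clifford by Lemma 2.

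## 4. The graded Lie algebra

### 4.1 Construction

For a representation $X$ of $H$, write $\underline X$ for the equivariant functions $Q\to X$. These are the sections of the associated bundle. Let $\mathcal A$ be the Lie algebra of $H$-invariant vector fields on $Q$. Identify its vertical elements with $\underline{\mathfrak h}$, with the sign that makes them act on $\underline X$ through the given representation.

The $H$-invariant elements of the gLa $\Lambda\otimes\operatorname{Vect}(Q)$ form a gLa
$$\mathcal L=\underline\Lambda\otimes_{C^\infty(M)}\mathcal A .$$
In this description, its bracket is that of [1]:
$$[\omega\delta,\omega'\delta']=\omega\omega'[\delta,\delta']+\omega\,\delta(\omega')\,\delta'-\delta'(\omega)\,\omega'\,\delta.\tag{12}$$

For each module $X$, the formula $(\omega\delta)\cdot y=\omega\,\delta(y)$ defines a representation of $\mathcal L$ on $\underline X$. This action commutes with equivariant $\Lambda$-linear maps, and is by graded derivations of equivariant $\Lambda$-bilinear maps. Indeed, these statements hold for all of $\Lambda\otimes\operatorname{Vect}(Q)$ acting on all $X$-valued functions, by the Leibniz rule.

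Let $\ell\in\mathcal L$ and $a\in\underline{\Lambda\otimes\mathfrak h}$. In formula (12) for $[\ell,a]$, the first two terms give $\ell\cdot a$. The last is, up to sign, the action of $a$ on the $\underline\Lambda$-coefficients of $\ell$. Both $R$ and $\Lambda\otimes\mathfrak k$ annihilate $\Lambda$. Therefore
$$[\ell,a]=\ell\cdot a\qquad\text{for }a\in\underline R\oplus\underline{\Lambda\otimes\mathfrak k}.\tag{13}$$

In particular, $\underline I$ is an ideal. The quotient $\mathcal E=\mathcal L/\underline I$ contains $\underline{\mathcal T}\oplus\underline{\Lambda\otimes\mathfrak k}$. It acts on $\underline N$, because $R$ annihilates $N$. Define
$$\mathcal G=\mathcal E\oplus\underline N .$$
Its bracket consists of the bracket of $\mathcal E$, the action of $\mathcal E$ on $\underline N$, and the pointwise matter bracket.

We check the Jacobi identity according to the number of arguments in $\underline N$.

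- With none, it is the Jacobi identity of $\mathcal E$.
- With one, it says that $\underline N$ is a representation.
- With two, by (13), it says that $\mathcal L$ acts by derivations of the matter bracket.
- With three, it is the Jacobi identity of the matter algebra.

So $\mathcal G$ is a gLa, and it is functorial in $Q$. Since $I^1=0$, an element of degree one is $x=x_{\mathcal L}+y$, with $x_{\mathcal L}\in\mathcal L^1$ and $y\in\underline N^1$. Put $e_x(df)=x_{\mathcal L}\cdot f$. Then (3) follows from (12) and the definition of the action. The component $u$ is the one in §3.2.

### 4.2 Proof of (A)

Let $x$ be nondegenerate. The equation $u=1$ defines a reduction of $Q$ to $O\times G$, on which we evaluate all components. It gives a metric on $W_Q$, and hence, through $e_x$, a time-oriented Lorentzian metric $g$ on $M$. Put $P=Q/(\mathbb R_+\times O)$. We obtain a canonical isomorphism
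$$Q\cong\mathbb R_+\times\operatorname{Fr}(g)\times_MP,\tag{14}$$
where $\operatorname{Fr}(g)$ is the $O$-bundle of orthonormal coframes.

Identify $W_Q$ with $T^*M$ through $e_x$. Then $x_{\mathcal L}$ is a splitting of $\mathcal A\to\operatorname{Vect}(M)$, that is, a principal connection $\nabla$. In a local coframe $\theta^a$ with dual frame $e_a$, we have $x_{\mathcal L}=\theta^a\nabla_{e_a}$. By (12),
$$\tfrac12[x_{\mathcal L},x_{\mathcal L}]=\tfrac12\theta^a\theta^b\big(\operatorname{Curv}(e_a,e_b)-\nabla_{\operatorname{Tor}(e_a,e_b)}\big).$$

Now expand
$$\tfrac12[x,x]=\tfrac12[x_{\mathcal L},x_{\mathcal L}]+\theta^a\nabla_{e_a}y+\tfrac12[y,y]=0 .$$
Its projection to $\bigwedge^2W_Q\otimes TM$ says that the torsion vanishes. Its $\dot u$-component says $\nabla u=0$. Together these say exactly that $\nabla$ consists of the Levi-Civita connection and a connection $A$ on $P$.

Given this, the curvature is the sum of $F_A$ and the Riemann tensor. The latter lies in $\underline R^2$, with class $\operatorname{Ein}(g)$ in $\underline{\mathcal T}^2$. By (7), (9) and §3.1, the remaining components are
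$$F=F_A,\qquad p=\nabla\phi,\qquad\partial\Phi=\zeta_\phi\Phi,\tag{15}$$
$$d_AF=0,\qquad d_Ap=F\phi,\qquad\nabla\Phi=\xi_p\Phi,\tag{16}$$
$$\begin{gathered}\operatorname{Ein}(g)+\mu(\Phi)g=T(F)+T(p)+\textstyle\sum_iT(Z_i),\\ \operatorname{div}F=\phi\diamond p,\qquad\operatorname{div}p=\mu'(\Phi),\qquad d\mathcal Z+\tfrac12[\mathcal Z,\mathcal Z]=0.\end{gathered}\tag{17}$$

We have $\Phi(0)=1$, and $\partial$ is injective on polynomials without constant term. By induction on weight, the last equation of (15) has the unique solution $\Phi=e^{\xi_\phi}$ in $\Omega^0$. Thus (15) determines $F$, $p$ and $\Phi$. Equations (16) then hold identically. By (8), equations (17) become (2).

Conversely, given a solution of (2), define $Q$ by (14). Define $x$ by the tautological frame, the Levi-Civita connection, $A$, $\phi$, the $Z_i$, and (15). The same computation gives $[x,x]=0$.

Both constructions are functorial. The natural isomorphism (14) carries any nondegenerate Maurer–Cartan element to the element built from its solution. So they are mutually inverse equivalences. ∎

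### 4.3 Proof of (B)

Choose a principal connection on $Q$. It identifies the module bundle underlying $\mathcal G$ with
$$\big(\textstyle\bigwedge W_Q\otimes TM\big)\ \oplus\ (Q\times_HX),$$
where
$$X=\big(\Lambda\otimes(\mathbb R\oplus\mathfrak k)\big)\ \oplus\ (\Lambda\otimes\mathfrak{so}(W))/I\ \oplus\ N .$$
The space $H/K$ is the product of $\mathbb R_+$ and a hyperbolic space, so it is contractible. Hence $Q$ reduces to $K$.

By Lemmas 2 and 3, both $X$ and $\Lambda$ have $K$-invariant gauges. These induce gauges on the associated bundles. For the first summand, tensor the gauge on $\bigwedge W_Q$ with any Riemannian metric on $TM$. The direct sum is a gauge on $\mathcal G$. ∎

## 5. The Cauchy problems

We use two standard results.

**Global linear theory** [9, Corollary 5.5 and Theorem 5.6]. Let $D$ be a first-order operator on a Euclidean vector bundle over a globally hyperbolic manifold. Suppose its principal symbol is symmetric, and is positive definite on future timelike covectors. Then $Dv=f$ has a unique smooth solution for every smooth $f$ and all smooth data on a smooth spacelike Cauchy surface.

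**Local quasilinear theory** ([10, Chapter 16], also stated in [1]). Consider
$$\sum_iA^i(m,v)\,\partial_iv=f(m,v),$$
with smooth coefficients and symmetric $A^i$. Give smooth data on $t^0=0$, at which $A^0$ is positive definite. Then at each point of this hypersurface there is a unique germ of a smooth solution. By uniqueness, the solution germs of an invariantly defined system glue to a germ along the hypersurface.

### 5.1 Proof of (C)

Write $d=d_x$. The Jacobi identity gives $d^2=0$.

**The differential descends.** Near $\Sigma$, choose a defining function $t$, and extend $\nu$ as $[x,ty]-t[x,y]=\nu y$. An element of $\ker\mathrm{res}$ has the form $ty_1+\nu y_2$ near $\Sigma$. It can be rewritten as $ty_3+d(ty_2)$, with $y_3=y_1-dy_2$. Its differential is $\nu y_3+t\,dy_3$, which lies in $\ker\mathrm{res}$. So $d$ descends to $\mathcal C_\Sigma$.

**The hyperbolic operator.** By (3), the operator $v\mapsto B(\cdot,dv)$ on $\mathcal G^k_\circ$ has principal symbol $B(\cdot,e_x(\omega)\,\cdot)$ at a covector $\omega$. By (G1) and the hypothesis on $\hat g$, the global linear theory applies. Thus, for each $y\in\mathcal G^{k+1}$, the equation
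$$dv\equiv y\pmod{\mathcal G_\circ^{k+1}},\qquad v\in\mathcal G_\circ^k,\tag{18}$$
has a unique solution with prescribed $v|_\Sigma$.

Let $\mathcal C=\{v\in\mathcal G_\circ:dv\in\mathcal G_\circ\}$, which is a subcomplex. By (G3) and $\nu^2=0$, we have $\mathcal G_\circ|_\Sigma\cong\mathcal C_\Sigma$. So (18) shows that $\mathrm{res}:\mathcal C\to\mathcal C_\Sigma$ is an isomorphism of complexes. Let $\mathrm{ext}$ be its inverse.

**The homotopy.** Let $hy$ be the solution of (18) with zero data. Then $h$ maps into $\mathcal G_\circ$ and vanishes on $\mathcal G_\circ$. Hence $h^2=0$ and $h\circ\mathrm{ext}=0$. The zero data give $\mathrm{res}\circ h=0$.

Put $\Pi=1-dh-hd$. For every $y$,
$$\Pi y=(y-dhy)-hdy\in\mathcal G_\circ,\qquad d\,\Pi y=dy-dh(dy)\in\mathcal G_\circ .$$
So $\Pi y\in\mathcal C$. Since $\mathrm{res}$ is a chain map that kills $h$, we also have $\mathrm{res}\circ\Pi=\mathrm{res}$. Therefore $\Pi=\mathrm{ext}\circ\mathrm{res}$. ∎

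### 5.2 Proof of (D)

**The reduced equation.** Use local coordinates $t=t^0,t^1,\dots,t^{n-1}$, and a local basis of $\mathcal G^1$ adapted to $\mathcal G^1_\circ$. Applying (3) in both arguments gives
$$\tfrac12[x,x]=e_x(dt^i)\,\partial_ix+(\text{terms without derivatives of }x).\tag{19}$$
Put $x=\bar x+v$ with $v\in\mathcal G^1_\circ$. By (G1), the equation $B(\cdot,[x,x])=0$ is a quasilinear symmetric hyperbolic system for $v$. It has a unique germ of a solution with $v|_\Sigma=0$. This already proves the uniqueness claim.

**Propagation of the constraints.** For this solution, $z=[x,x]$ lies in $\mathcal G^2_\circ$. By (19), along $\Sigma$,
$$z=[\bar x,\bar x]+2\nu\,\partial_0v\in\nu\,\mathcal G^1=\nu\,\mathcal G_\circ^1 .$$
By (G3), $z|_\Sigma=0$. The Jacobi identity gives $[x,z]=0$. So $z$ solves the linear homogeneous symmetric hyperbolic system $B(\cdot,[x,z])=0$ with zero data. Hence $z=0$.

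**Attaining the gauge.** Let $x'=\theta^a\otimes\delta_a+y'$ be another Maurer–Cartan germ with the same data. Here $\theta^a$ is the constant basis of $W$, and the $\delta_a$ are vector fields on $Q$. We seek an equivariant map $\psi:Q\to Q$, equal to the identity over $\Sigma$, such that
$$B_{\psi(q)}\Big(\delta,\ \theta^a\otimes d\psi(\delta_a(q))+y'(q)-\bar x(\psi(q))\Big)=0\tag{20}$$
for all $\delta\in T_{\psi(q)}Q$. Since $\mathcal G^0_\circ=\mathcal G^0=\mathcal A$, for invertible $\psi$ this says $\psi_*x'-\bar x\in\mathcal G_\circ^1$.

Choose a local section $\sigma$ of $Q$. Equivariant maps $\psi$ correspond to arbitrary maps $\chi=\psi\circ\sigma$ into $Q$. By equivariance, the vertical parts of the $\delta_a$ contribute no derivatives of $\chi$. So in coordinates on $Q$, the principal part of (20) is
$$B_\chi\big(\cdot,\ e_{x'}(dt^i)\,\partial_i\chi\big),$$
with $e_{x'}(dt^i)\in W$ evaluated in the frame $\sigma$. This is symmetric hyperbolic by (G1). Hence $\psi$ exists near $\Sigma$.

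Over $\Sigma$, we have $d\psi=1+dt\otimes\delta'$ for some vector field $\delta'$ along $Q|_\Sigma$. There (20) reads $B(\cdot,\nu\delta')=0$, so $\delta'=0$. Thus $\psi$ is a germ of an automorphism, and $\psi_*x'=\bar x$ on $\Sigma$. The element $\psi_*x'$ is Maurer–Cartan and satisfies the gauge condition. By uniqueness, $\psi_*x'=x$. ∎

This completes the proof of the theorem.

**Scope.** The construction in §4.1 and the proofs of (B)–(D) use only that $N$ is a Clifford matter algebra. They therefore also apply to $N=0$, which gives the algebra $\mathcal E$ of [1] in every dimension. Fermions and nonpolynomial potentials are not treated, nor is the regularity at conformal infinity studied in [3, 4].
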